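\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\W}[1]{{\textstyle\bigwedge^{#1}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Q}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Syzygies of tangent developable surfaces]{Syzygies of tangent developable surfaces of curves of arbitrary genus}
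\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the tangent developable surface of a smooth projective curve of genus $g\geq 1$, embedded by a line bundle of large degree $d$. We prove that the linear strand of the minimal free resolution of $T$ has length $d/2$ up to an explicit error depending only on $g$, and that $T$ satisfies property $N_p$ when $d\geq 3p+5g+2$. The first result extends a theorem of Aprodu--Farkas--Papadima--Raicu--Weyman on rational normal curves to all curves. It establishes a vanishing predicted by Park, with $\lceil 5g/3\rceil$ in place of his constant $3g$. We show that the prediction with the constant $3g$ fails in moderate degree; in very large degree we leave it undecided.
\end{abstract}

\maketitle

\section{Introduction}

The surface swept out by the tangent lines of a projective curve is one of the oldest objects of projective geometry. Its equations became important for the theory of syzygies through Green's conjecture, because a general hyperplane section of the tangent surface of a rational normal curve is a cuspidal canonical curve. Aprodu--Farkas--Papadima--Raicu--Weyman \cite{AFPRW} determined the syzygies of this surface, and so obtained a new proof of Voisin's theorem on general canonical curves. Much less is known when the curve has positive genus. In this paper, we determine the length of the linear strand up to a bounded error in every genus, and we show that about one third of the resolution is linear.

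\medskip

We work over the complex numbers. For a finitely generated graded module $R$ over $S=\operatorname{Sym}V$, the \emph{Koszul cohomology} $K_{p,q}(R)=\operatorname{Tor}^S_p(R,\CC)_{p+q}$ is the middle homology of
$$
\W{p+1}V\otimes R_{q-1}\longrightarrow \W{p}V\otimes R_q\longrightarrow \W{p-1}V\otimes R_{q+1}.
$$
For a linearly normal variety $X\subseteq\PP V$, put $R(X):=\bigoplus_{q\geq 0}H^0(X,\sO_X(q))$, and write $K_{p,q}(X):=K_{p,q}(R(X))$ and $\kappa_{p,q}(X):=\dim K_{p,q}(X)$. We say that $X$ satisfies \emph{property $N_p$} if $K_{j,q}(X)=0$ for $j\leq p$ and $q\geq 2$.

\medskip

Let $C$ be a smooth projective curve of genus $g$, and $L$ be a line bundle of degree $d\geq 2g+3$ on $C$. Set $V:=H^0(C,L)$ and $r:=d-g$. The \emph{tangent developable surface}
$$
T\subseteq \PP V=\PP^r
$$
is the union of the tangent lines to $C$. When $g=0$, the theorem of \cite{AFPRW} says that
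\begin{equation}\label{rational}
K_{p,1}(T)\neq 0\quad\Longleftrightarrow\quad 1\leq p<\lfloor d/2\rfloor .
\end{equation}
Park \cite{Park} gave a geometric proof of this theorem. He also showed that $T$ satisfies $N_0$ when $g\geq 1$ and $d\geq 4g+3$. He then asked how $K_{p,1}(T)$ and $K_{p,2}(T)$ behave as $d$ grows, and suggested \cite[(4.2)]{Park} that
\begin{equation}\label{prediction}
K_{p,1}(T)=0\quad\text{for } p\geq\lfloor (d-3g)/2\rfloor .
\end{equation}
He checked this by computer for $g=1$ and $7\leq d\leq 16$. The general bound recorded in \cite{Park} comes from the gonality theorem for $C$, and gives the vanishing only for $p\geq r-\gon(C)+1$.

\medskip

Our main result is the following.

\begin{Thm}\label{main}
Let $C$ be a smooth projective curve of genus $g\geq 1$, and $L$ be a line bundle of degree $d\geq 2g+3$ on $C$. Let $T\subseteq\PP^r$ be the tangent developable surface.
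\begin{enumerate}
\item We have $K_{p,1}(T)\neq 0$ for $1\leq p<\lfloor (d-4g)/2\rfloor$.
\item If $d\geq 18g^2$, then
$$
K_{p,1}(T)=0\quad\text{for } p\geq\left\lfloor\frac{d-\lceil 5g/3\rceil}{2}\right\rfloor,
$$
and $K_{p,2}(T)\neq 0$ for every such $p$ with $p\leq r-2$.
\item If $d\geq\max\{3p+5g+2,\,11g-1\}$, then $T$ satisfies property $N_p$.
\end{enumerate}
\end{Thm}

No generality assumption is made on $C$ or $L$. Setting $g=0$ in the two bounds for $K_{p,1}(T)$ gives back (\ref{rational}). Put
$$
p_1:=\lfloor (d-5g-2)/3\rfloor,\qquad p_2:=\lfloor (d-4g)/2\rfloor,\qquad p_3:=\lfloor (d-\lceil 5g/3\rceil)/2\rfloor .
$$
For $d\geq 18g^2$, the columns $0\leq p\leq r-3$ of the Betti table of $T$ are as in Table \ref{table}. The rows $q\geq 3$ vanish in these columns.

\begin{table}[h]
\begin{tabular}{c|ccccc}
 & $0$ & $1,\ldots,p_1$ & $p_1+1,\ldots,p_2-1$ & $p_2,\ldots,p_3-1$ & $p_3,\ldots,r-3$\\ \hline
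$0$ & 1 & - & - & - & - \\
$1$ & - & * & * & ? & - \\
$2$ & - & - & ? & ? & *
\end{tabular}
\medskip
\caption{\label{table}The Betti table of $T$: zero (-), nonzero (*), and undecided (?) entries}
\end{table}

The number of undecided entries in the row $q=1$ is bounded independently of $d$, so Park's question on $K_{p,1}(T)$ is answered up to a bounded error. We emphasize that the theorem falls short of (\ref{prediction}) by about $2g/3$ steps, and that it does not locate the beginning of the row $q=2$. Some loss is unavoidable in moderate degree: we show in Section \ref{seccomp} that (\ref{prediction}) is false for $g=4$ and $d=4g+3$, and for $d\sim\lambda g$ with $g$ large and $3<\lambda<3+2\sqrt2$. We neither prove nor disprove (\ref{prediction}) for $d\gg 0$.

\medskip

Following Voisin \cite{Voisin} and Ein--Lazarsfeld \cite{EL}, we regard $\W{m}V$ as the space of sections of a line bundle $N_{m,L}$ on the symmetric product $C_m$.

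\subsection*{Vanishing}
Let $\sK$ be the vector bundle on $C_m$ with fiber $H^1(C,\sO_C(-2\xi))$ over $\xi$. The de Rham complex of $C$ produces subbundles $\sF_{2g}\subseteq\sF_0\subseteq\sK$, independent of $L$, such that
\begin{align*}
H^1(C_{r-p},\sF_0\otimes N_{r-p,L})=0\quad&\Longrightarrow\quad K_{p,1}(T)=0,\\
H^1(C_{p+2},\sF_{2g}\otimes N_{p+2,L})=0\quad&\Longrightarrow\quad K_{p,2}(T)=0.
\end{align*}
Since $m$ grows with $d$, Serre vanishing is not available. We resolve these bundles by Buchsbaum--Rim complexes and apply Bott's theorem along the fibers of $C_m\to\Pic^m(C)$. For $\sF_0$ on a single fiber, this is a form of the vanishing theorem for Koszul modules of \cite{AFPRW}, applied to the Gaussian Koszul modules of \cite{AFRW}. It remains to control the cohomology of high tensor powers of Picard bundles on the Jacobian. We do this with the Fourier--Mukai transform and a curvature estimate.

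\subsection*{Nonvanishing}
Wronskians of sections of an approximate square root of $L\otimes\omega_C^{-1}$ map $T$ to a Grassmannian of lines. The Pl\"ucker relations then give a long linear syzygy, by the construction familiar from \cite{KS} and \cite{AN}.

\medskip

Section \ref{sectan} expresses the syzygies of $T$ in terms of vector bundles on $C$. Section \ref{secsym} moves the problem to symmetric products and proves the required vanishing results for Picard bundles. Theorem \ref{main} is proved in Section \ref{secproof}. Section \ref{seccomp} discusses smaller degrees and the remaining questions.

\section{Tangent Developable Surfaces}\label{sectan}

From now on, $g\geq 1$ and $d\geq 2g+3$. Let $P$ be the bundle of first order jets of $L$, so that there is an exact sequence $0\to\omega_C\otimes L\to P\to L\to 0$. Put
$$
M_1:=\ker(V\otimes\sO_C\to L)\quad\text{and}\quad M_2:=\ker(V\otimes\sO_C\to P).
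$$
These bundles have ranks $r$ and $r-1$, and $\det M_2=\omega_C^{-1}\otimes L^{-2}$. The surface $T$ is the image of the natural map $\nu\colon\PP(P)\to\PP^r$. The quotient $P\to L$ defines a section $\Gamma\subseteq\PP(P)$, which is a divisor of $\sO_{\PP(P)}(1)\otimes(\omega_C\otimes L)^{-1}$. The following description of $T$ is classical.

\begin{Lem}\label{cusp}
The ideal sheaf of $C$ in $T$ is $\nu_*\sO_{\PP(P)}(-2\Gamma)$.
\end{Lem}

\begin{proof}
Every divisor of degree $4$ imposes independent conditions on $V$. Hence $\nu$ is injective, and it is an immersion away from $\Gamma$. Near a point of $C$, parametrize the curve in affine coordinates by $y(z)=(z,y_2(z),\ldots,y_r(z))$. With $u=z+s$, the surface is parametrized by
$$
y(z)+sy'(z)=y(u)-\tfrac12 s^2y''(u)+\tfrac13 s^3y'''(u)+O(s^4).
$$
As $y',y'',y'''$ are linearly independent, the completed local ring of $T$ is $\CC[[u]]+s^2\CC[[u,s]]$. The ideal of $C$ in it is $s^2\CC[[u,s]]$.
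\end{proof}

\begin{Prop}\label{sequence}
We have the following:
\begin{enumerate}
\item $R(T)_1=V$. Moreover, $K_{p,q}(T)=0$ if $q\geq 4$, or if $q=3$ and $p\leq r-3$.
\item For $1\leq p\leq d-2g$, there is an exact sequence
$$
0\to K_{p,1}(T)\to K_{p,1}(C)\to H^0(C,\W{p-1}M_2\otimes\omega_C^2\otimes L^2)\to K_{p-1,2}(T)\to 0.
$$
\item For $1\leq p\leq r-1$, the difference $\kappa_{p-1,2}(T)-\kappa_{p,1}(T)$ equals
\begin{equation}\label{euler}
\binom{r}{p}\left(\frac{r+1}{p+1}+2g-2-(d+g-1)\frac{(r-p)(r-2p-1)}{r(r-1)}\right).
\end{equation}
\end{enumerate}
\end{Prop}

\begin{proof}
By Green's theorem \cite[Theorem (4.a.1)]{Green}, $C$ satisfies $N_{d-2g-1}$. In particular, $S\to R(C)$ is surjective. Lemma \ref{cusp} therefore gives an exact sequence of graded modules
$$
0\longrightarrow Z\longrightarrow R(T)\longrightarrow R(C)\longrightarrow 0,\qquad Z:=\bigoplus_{q\geq 2}H^0(C,S^{q-2}P\otimes\omega_C^2\otimes L^2).
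$$
For every $w\geq 0$, we have an exact complex
$$
0\to\W{w}M_2\to\W{w}V\otimes\sO_C\to\W{w-1}V\otimes P\to\cdots\to S^wP\to 0.
$$
Since $H^1(C,S^kP\otimes\omega_C^2\otimes L^2)=0$ for $k\geq 0$, it follows that
$$
K_{p,q}(Z)=H^{q-2}(C,\W{p+q-2}M_2\otimes\omega_C^2\otimes L^2).
$$
This vanishes unless $q=2$ or $3$. For $q=3$ it is dual to $H^0(C,\W{r-2-p}M_2)$. The latter is zero for $p\leq r-3$, because no nonzero element of $\W{j}V$ with $j\geq 1$ is killed by contraction with every point of $C$. Also $K_{p,q}(C)=0$ for $q\geq 3$, as $L$ is nonspecial. Now $(1)$ and $(2)$ follow from the long exact sequence of Koszul cohomology.

By Riemann--Roch, $\dim R(T)_q=(d+g-1)q^2-2(g-1)$ for $q\geq 1$. Multiply the Hilbert series by $(1-t)^{r+1}$ and take the coefficient of $t^{p+1}$. Using $(1)$, we find
$$
\kappa_{p-1,2}(T)-\kappa_{p,1}(T)=\binom{r+1}{p+1}+2(g-1)\binom{r}{p}-(d+g-1)\left(\binom{r-2}{p}-\binom{r-2}{p-1}\right),
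$$
which is (\ref{euler}).
\end{proof}

Next, we describe the linear syzygies explicitly. A local coordinate $z$ and a local trivialization of $L$ give a parametrization $x(z)\in V^\vee$ of $C$. View $\varphi\in\W{p}V\otimes V$ as a linear map $V^\vee\to\W{p}V$, and write $\iota$ for contraction. Then $\varphi$ is a Koszul cycle for $T$ if and only if $\iota_v\varphi(v)=0$ for all $z$ and all $v\in\langle x(z),x'(z)\rangle$. The expression $\iota_{x'}\varphi(x)+\iota_x\varphi(x')$ is the derivative of $\iota_x\varphi(x)$, so this condition is equivalent to
\begin{equation}\label{cycle}
\iota_x\varphi(x)=0\quad\text{and}\quad\iota_{x'}\varphi(x')=0.
\end{equation}
The first equation says that $\varphi\in H^0(C,\W{p}M_1\otimes L)$, which is the space of cycles for $C$. The boundaries, for both $C$ and $T$, form the subspace $\W{p+1}V$.

Let $\partial$ denote exterior differentiation along $C$. If a local section $\alpha$ of $V\otimes\sO_C$ annihilates $x$ and $x'$, then $\alpha'$ annihilates $x$. Hence $\partial$ restricts to a $\CC$-linear map of sheaves
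$$
\partial\colon\W{m}M_2\longrightarrow\W{m}M_1\otimes\omega_C.
$$

\begin{Lem}\label{dual}
Let $1\leq p\leq r-1$ and $m:=r-p$. If the sequence
\begin{equation}\label{threeterm}
H^1(C,\W{m}M_2)\xrightarrow{~\partial~}H^1(C,\W{m}M_1\otimes\omega_C)\longrightarrow\W{m}V\otimes H^1(C,\omega_C)
\end{equation}
is exact, then $K_{p,1}(T)=0$.
\end{Lem}

\begin{proof}
Identify $\W{p}V$ with $\W{m+1}V^\vee$ by a volume form. Up to sign, contraction becomes wedge product. Let $\varphi$ satisfy (\ref{cycle}). The first equation gives $\varphi(x)=x\wedge w$ locally, where $w(z)\in\W{m}V^\vee$ is well defined modulo $x$. Thus $w$ is a global section of $\W{m}M_1^\vee$. Since $\varphi(x')=x'\wedge w+x\wedge w'$, the second equation reads $x\wedge x'\wedge w'=0$. In other words, $w'$ annihilates $\W{m}M_2$, and so
$$
\langle w,\partial\alpha\rangle=\partial\langle w,\alpha\rangle
$$
for every local section $\alpha$ of $\W{m}M_2$. The map $\partial\colon H^1(C,\sO_C)\to H^1(C,\omega_C)$ is zero. Hence the functional on $H^1(C,\W{m}M_1\otimes\omega_C)$ defined by $w$ vanishes on the image of $\partial$. By exactness and Serre duality, $w$ is the image of a constant element $w_0\in\W{m}V^\vee$. Then $\varphi(v)=v\wedge w_0$ for all $v\in V^\vee$, so $\varphi$ is a boundary.
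\end{proof}

\section{Symmetric Products and Picard Bundles}\label{secsym}

Throughout this section, fix an integer
$$
m\geq\max\{2g-1,\,g+2\},\quad\text{and put}\quad a:=m+1-g\geq 3.
$$
Let $D\subseteq C\times C_m$ be the universal divisor, and $\pr_1,\pr_2$ be the projections. We often omit pullbacks from the notation. Set $N_{m,L}:=\det\pr_{2,*}(L|_D)$. Its space of sections is $\W{m}V$, and its higher cohomology vanishes. For $k=1,2$, we have
\begin{equation}\label{push}
\pr_{1,*}N_{m,L}(-kD)=\W{m}M_k\subseteq\W{m}V\otimes\sO_C,
\end{equation}
and the higher direct images vanish. This holds for every $m$: it is \cite[Lemma 3.3]{CKP}, restricted to the diagonal of $C_2$ when $k=2$.

Let $J:=\Pic^m(C)$, with theta class $\theta$. Fix a point $o\in C$, and let $\sP$ be the Poincar\'e bundle on $C\times J$ that is trivial along $\{o\}\times J$. The \emph{Picard bundles}
$$
\sV:=\pr_{J,*}\sP\quad\text{and}\quad\sU:=\pr_{J,*}(\omega_C\otimes\sP^2)
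$$
have ranks $a$ and $2m+g-1$. For any line bundle $B$ on $C$, Grothendieck--Riemann--Roch gives $c_1(R\pr_{J,*}(B\otimes\sP^k))=-k^2\theta$. In particular, $\det\sV\equiv-\theta$ and $\det\sU\equiv-4\theta$.

The Abel--Jacobi map $\pi\colon C_m\to J$ is the bundle of lines in $\sV$, and $\sO(D)=\sP\otimes\sO(1)$ (see \cite[Chapter VII]{ACGH}). Put $Q:=\pi^*\sV/\sO(-1)$. The relative tangent bundle is
$$
T_\pi=\pr_{2,*}\sO(D)/\sO=Q(1),\quad\text{with}\quad\det T_\pi=(\pi^*\det\sV)(a).
$$
Since $N_{m,L}$ is the inverse of $\det R\pr_{2,*}L(-D)$, we have
$$
N_{m,L}=(\pi^*\Theta_L)(r+1-m)
$$
for a line bundle $\Theta_L\equiv\theta$ on $J$. Finally, relative duality gives
$$
\sK:=R^1\pr_{2,*}\sO(-2D)=(\pi^*\sU^\vee)(-2).
$$

Differentiation along $C$ is $\sO_{C_m}$-linear. We may therefore define
\begin{align*}
\sF_0&:=\ker\big(\partial\colon\sK\to R^1\pr_{2,*}\omega_C(-D)\big),\\
\sN&:=\ker\big(\partial\colon\pr_{2,*}\sO_{2D}\to\pr_{2,*}(\omega_C|_D)\big).
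\end{align*}
The sheaf $\sN$ contains the constants $\sO_{C_m}$, and we put $\sF_{2g}:=\sN/\sO_{C_m}$.

\begin{Lem}\label{derham}
For $h\in\{0,2g\}$, there are exact sequences of vector bundles
$$
0\to\sF_h\to\sK\to\sG_h\to 0\quad\text{and}\quad 0\to\sO_{C_m}^{\oplus h}\to\sG_h\to T_\pi^\vee\to 0.
$$
Here $\sG_0=T_\pi^\vee$ is the kernel of $R^1\pr_{2,*}\omega_C(-D)\to R^1\pr_{2,*}\omega_C=\sO_{C_m}$.
\end{Lem}

\begin{proof}
Consider the short exact sequence of two-term complexes, in degrees $0$ and $1$,
$$
0\to[\sO(-2D)\to\omega_C(-D)]\to[\sO\to\omega_C]\to[\sO_{2D}\to\omega_C|_D]\to 0.
$$
The derivative $\CC[z]/(z^{2k})\to\CC[z]/(z^k)$ is surjective for every $k\geq 1$, so the derived direct image of the last complex on $C_m$ is $\sN$. Neither term of the first complex has sections on the fibers of $\pr_2$. Hence its direct images in degrees $0,1,2$ are $0$, $\sF_0$, and the cokernel of $\partial$ on $\sK$. The long exact sequence gives
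$$
0\to\sO_{C_m}\to\sN\to\sF_0\to H^1_{\mathrm{dR}}(C)\otimes\sO_{C_m}\to 0,
$$
and identifies that cokernel with $R^1\pr_{2,*}\omega_C$. Thus $\sK/\sF_0$ is the stated kernel, which is $T_\pi^\vee$ by relative duality, and $\sF_0/\sF_{2g}$ is trivial of rank $2g$.
\end{proof}

\begin{Prop}\label{criterion}
We have the following:
\begin{enumerate}
\item Let $p\geq 1$ and $m=r-p$. If $H^1(C_m,\sF_0\otimes N_{m,L})=0$, then $K_{p,1}(T)=0$.
\item Let $p\leq d-2g-1$ and $m=p+2$. If $H^1(C_m,\sF_{2g}\otimes N_{m,L})=0$, then $K_{p,2}(T)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
$(1)$ By (\ref{push}), the sequence (\ref{threeterm}) is obtained by applying $H^1(C\times C_m,-)$ to
$$
N_{m,L}(-2D)\xrightarrow{~\partial~}(\omega_C\boxtimes N_{m,L})(-D)\longrightarrow\omega_C\boxtimes N_{m,L}.
$$
The Leray spectral sequence for $\pr_2$ identifies it with
$$
H^0(\sK\otimes N_{m,L})\longrightarrow H^0(R^1\pr_{2,*}\omega_C(-D)\otimes N_{m,L})\longrightarrow H^0(N_{m,L}).
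$$
This is exact by Lemma \ref{derham} and the assumption, so Lemma \ref{dual} applies.

\medskip

\noindent $(2)$ Identify $D$ with $C\times C_{m-1}$, so that $\pr_2$ restricts to the addition map $\sigma(y,\xi')=y+\xi'$. Let $D'\cong C\times C_{m-2}$ be the divisor on $D$ where $y\in\xi'$. Differentiating a local equation of $D$ shows that $\partial\colon\sO_D(-D)\to\omega_C|_D$ is injective with cokernel $\omega_C|_{D'}$. The snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\longrightarrow\sN\longrightarrow\sigma_*\sO_D\xrightarrow{~\delta~}\sigma_*(\omega_C|_{D'})\longrightarrow 0.
\end{equation}
To compute $\delta$, write a local function on $D$ as $f(y;z_1,\ldots,z_{m-1})=F(y,\,y+z_1+\cdots+z_{m-1})$ with $F$ a function on $C\times C_m$. Then $\delta f$ is the derivative of $F$ in its first argument, restricted to $D'$. The second argument is symmetric in $y$ and $z_1$, so
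$$
\delta f=(f_y-f_{z_1})\,dy\quad\text{along } z_1=y.
$$

We have $\sigma^*N_{m,L}=(L\boxtimes N_{m-1,L})(-D')$. Its restriction to $D'$ is $((\omega_C\otimes L^2)\boxtimes N_{m-2,L})(-2D'')$, where $D''\subseteq C\times C_{m-2}$ is the universal divisor. After twisting (\ref{snake}) by $N_{m,L}$ and using (\ref{push}), we get a map
$$
H^0(\delta)\colon H^0(C,\W{p+1}M_1\otimes L)\longrightarrow H^0(C,\W{p}M_2\otimes\omega_C^2\otimes L^2).
$$
It is surjective, since the assumption and $H^1(N_{m,L})=0$ give $H^1(\sN\otimes N_{m,L})=0$.

An element $\varphi$ of the source corresponds to the function
$$
\Phi=\langle\varphi(x(y)),\,x(z_1)\wedge\cdots\wedge x(z_{m-1})\rangle .
$$
Near a general point of $z_1=y$, a local generator of $N_{m,L}$ corresponds to $y-z_1$. Writing $\Phi=(y-z_1)f$, we find $\Phi_{yz_1}=f_{z_1}-f_y$ along $z_1=y$. Hence $H^0(\delta)$ kills $\varphi$ if and only if $\iota_{x'}\varphi(x')=0$. By (\ref{cycle}), this means that $\varphi$ is a cycle for $T$.

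Proposition \ref{sequence} $(2)$ provides another linear map between the same two finite-dimensional spaces. It has the same kernel, and its cokernel is $K_{p,2}(T)$. The two maps have equal rank, so $K_{p,2}(T)=0$.
\end{proof}

We will use the following case of Bott's theorem \cite[Corollary 4.1.9]{Weyman}, applied to the weight $(e,0,\ldots,0,-j)$. Here $S_\lambda$ denotes a Schur functor.

\begin{Lem}\label{bott}
Let $j\geq 0$ and $e\in\mathbf{Z}$. The direct images of $(S^jQ)(e)$ under $\pi$ vanish, with the following exceptions:
\begin{enumerate}
\item If $e\geq 0$, then $R^0\pi_*$ is a direct summand of $S^e\sV^\vee\otimes S^j\sV$.
\item If $2-a-j\leq e\leq 1-a$, then $R^{a-2}\pi_*=\det\sV\otimes S_{(j-1,\,1-a-e)}\sV$.
\item If $e\leq-a-j$, then $R^{a-1}\pi_*$ is nonzero.
\end{enumerate}
\end{Lem}

The next two lemmas deal with the bundles on $J$ that arise in cases $(1)$ and $(2)$.

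\begin{Lem}\label{picard1}
Let $u\geq 2g-1$, $e,j\geq 0$, and $\alpha\in\Pic^0(J)$. Then
$$
H^s\big(J,(\sU^\vee)^{\otimes u}\otimes(\sV^\vee)^{\otimes e}\otimes\sV^{\otimes j}\otimes\alpha\big)=0\quad\text{for } s>j.
$$
\end{Lem}

\begin{proof}
We have
$$
\sU^\vee=R\pr_{J,*}(\sP^{-2})[1],\qquad\sV^\vee=R\pr_{J,*}(\omega_C\otimes\sP^{-1})[1],\qquad\sV=R\pr_{J,*}\sP.
$$
Put $Y:=C^{u+e+j}$. By the K\"unneth formula, the group in question is $H^{s+u+e}(Y\times J,B)$ for a line bundle $B$. The restriction of $B$ to a fiber $\{y\}\times J$ is a point $\phi(y)\in\Pic^0(J)$. Up to translation, $\phi$ is a sum of Abel--Jacobi maps, with coefficient $-2$ on each of the first $u$ factors. As $u\geq 2g-1$, all fibers of $C^u\to\Pic^u(C)$ have dimension $u-g$, so $\dim\phi^{-1}(0)\leq u+e+j-g$. The direct images of $B$ on $Y$ are supported on $\phi^{-1}(0)$ and vanish in degrees above $g$. Thus $B$ has no cohomology in degrees above $u+e+j$.
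\end{proof}

\begin{Lem}\label{picard2}
Let $H\equiv 3\theta$ be a line bundle on $J$, and $u,l\geq 0$. Then
$$
H^s\big(J,\sV^{\otimes u}\otimes\sU^{\otimes l}\otimes H\big)=0\quad\text{for } s>\frac{g}{3}\left(\frac{u}{m-2g+2}+\frac{2l}{m}\right).
$$
\end{Lem}

\begin{proof}
Choose an origin $A\in J$, and identify $\Pic^0(J)$ with $J$ by $\theta$. Let $\tau\colon C\to J$ be the map $y\mapsto\sP|_{\{y\}\times J}$. Put $Y:=C^{u+l}$, and define
$$
\phi\colon Y\longrightarrow J,\qquad\phi(y)=\sum_{k\leq u}\tau(y_k)+2\sum_{k>u}\tau(y_k).
$$
By the K\"unneth formula and projection to $Y$, the group in question is
$$
H^s\big(Y,\ \phi^*\widehat H\otimes(A^{\boxtimes u}\boxtimes(\omega_C\otimes A^2)^{\boxtimes l})\big),
$$
where $\widehat H$ is the Fourier--Mukai transform of $H$. By \cite[Proposition 3.11]{Mukai}, the pullback of $\widehat H$ under multiplication by $3$ is a direct sum of copies of a line bundle of class $-3\theta$. This class is the pullback of $-\theta/3$. Let $Y'\to Y$ be the \'etale cover obtained from multiplication by $3$ by base change along $\phi$. On $Y'$, the bundle above becomes a direct sum of copies of a line bundle $\omega_{Y'}\otimes B$. It suffices to show that $H^s(Y',\omega_{Y'}\otimes B)=0$.

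Let $\Omega$ be the translation-invariant K\"ahler form representing $\theta$. Since $\tau$ is an immersion, $\mu:=\tau^*\Omega/g$ is a K\"ahler form on $C$, of total mass $1$. Give $Y$, and hence $Y'$, the K\"ahler form
$$
\eta:=(m-2g+2)\sum_{k\leq u}\pr_k^*\mu+2m\sum_{k>u}\pr_k^*\mu .
$$
The first Chern class of $B$ is represented by the pullback of $\eta-\frac13\phi^*\Omega$, so $B$ has a Hermitian metric with this curvature form. The form $\phi^*\Omega$ is semipositive. Its restriction to the $k$-th factor is $g\mu$ for $k\leq u$ and $4g\mu$ for $k>u$. Hence its trace with respect to $\eta$ is the constant
$$
c_0:=g\left(\frac{u}{m-2g+2}+\frac{2l}{m}\right).
$$
At every point, the sum of any $s$ eigenvalues of the curvature of $B$ is therefore at least $s-c_0/3>0$. By the Bochner--Kodaira inequality \cite[Chapter VII, \S\S2--3]{Demailly}, this condition implies $H^s(Y',\omega_{Y'}\otimes B)=0$.
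\end{proof}

\section{Proof of Main Theorem}\label{secproof}

We keep the notation of Section \ref{secsym}. The integer $m$ will be chosen separately for each statement.

\subsection*{Vanishing}
Let $h\in\{0,2g\}$, and put $t:=r+1-m$. The bundle $\sG_h$ has rank $a-1+h$. The Buchsbaum--Rim complex of the surjection $\sK\to\sG_h$ is exact \cite[Theorem B.2.2]{Lazarsfeld}. It gives a resolution $\cdots\to B_1\to B_0\to\sF_h\otimes N_{m,L}\to 0$ with
$$
B_k:=\W{a+h+k}\sK\otimes S^k\sG_h^\vee\otimes\det\sG_h^\vee\otimes N_{m,L}.
$$
Consequently, $H^1(C_m,\sF_h\otimes N_{m,L})=0$ provided that
\begin{equation}\label{goal}
H^{k+1}(C_m,B_k)=0\quad\text{for all } k\geq 0.
\end{equation}
Put $\alpha:=\det\sV\otimes\Theta_L\in\Pic^0(J)$. By Lemma \ref{derham}, $B_k$ has a filtration whose quotients are of the form
\begin{equation}\label{pieces}
B_{k,j}:=\pi^*\big(\W{a+h+k}\sU^\vee\otimes\alpha\big)\otimes(S^jQ)(e),\qquad e=t-a-2h-2k+j,
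\end{equation}
with $0\leq j\leq k$. When $h=0$, we simply have $B_k=B_{k,k}$.

In both applications below, $a+h\geq 2g-1$. Schur functors are direct summands of tensor powers, so Lemmas \ref{bott} $(1)$ and \ref{picard1} give
\begin{equation}\label{easy}
H^{k+1}(C_m,B_{k,j})=0\quad\text{whenever } e\geq 0.
\end{equation}
Only cases $(2)$ and $(3)$ of Lemma \ref{bott} remain to be considered.

\medskip

\noindent\emph{Property $N_p$.} Assume that $d\geq 11g-1$. It is enough to treat $p=\lfloor(d-5g-2)/3\rfloor$. Then $2g-1\leq p\leq\min\{r-3,\,d-2g-1\}$. Take $m=p+2$ and $h=2g$. We have
$$
t=d+1-g-m\geq 2m+4g-3.
$$
As $\sK$ has rank $2m+g-1$, the bundle $B_k$ is zero unless $k\leq m-2$. For such $k$, formula (\ref{pieces}) gives
$$
e\geq(2m+4g-3)-a-4g-2(m-2)+j=1-a+j.
$$
This excludes case $(3)$ of Lemma \ref{bott}. It also excludes case $(2)$, which requires $j\geq 1$ and $e\leq 1-a$. Thus (\ref{goal}) follows from (\ref{easy}). By Propositions \ref{criterion} $(2)$ and \ref{sequence} $(1)$, we obtain
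$$
K_{p,q}(T)=0\quad\text{for } q\geq 2.
$$

Let $F_\bullet$ be the minimal free resolution of $R(T)$, and $t_j$ be the largest degree of a generator of $F_j$. For $j<r-2$, we have $\operatorname{Ext}^j_S(R(T),S)=0$. By minimality, no basis element of $F_j^\vee$ can then map to zero in $F_{j+1}^\vee$, so $t_j<t_{j+1}$. Since $t_p\leq p+1$, we get $t_j\leq j+1$ for all $j\leq p$. This proves Theorem \ref{main} $(3)$.

\medskip

\noindent\emph{The linear strand.} Assume that $d\geq 18g^2$, and put $c:=\lceil 2g/3\rceil=g-\lfloor g/3\rfloor$. By minimality of $F_\bullet$, it suffices to prove that $K_{p,1}(T)=0$ for
$$
p=p_3=\lfloor(r-c)/2\rfloor .
$$
Take $m=r-p$ and $h=0$. Then
$$
t=p+1\geq m-c\quad\text{and}\quad m\geq r/2\geq 9g^2-g/2.
$$
In particular, $m\geq\max\{2g-1,g+2\}$ and $a\geq 2g-1$. Here $j=k$ and $e=t-a-k$, so case $(3)$ of Lemma \ref{bott} does not occur. Case $(2)$ occurs exactly when $k\geq t-1$. For such $k$, put $s:=k+3-a$. Then
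$$
H^{k+1}(C_m,B_k)=H^s\big(J,\W{a+k}\sU^\vee\otimes\alpha\otimes\det\sV\otimes S_{(k-1,\,k+1-t)}\sV\big).
$$
We may assume that $s\leq g$, that is, $k\leq m-2$. On the other hand,
\begin{equation}\label{slower}
s\geq t+2-a\geq g+1-c=\lfloor g/3\rfloor+1\geq\frac{g+1}{3}.
\end{equation}
We have $\W{a+k}\sU^\vee=\W{l}\sU\otimes\det\sU^\vee$ with $l=3g-s$, and
$$
H:=\det\sU^\vee\otimes\det\sV\otimes\alpha\equiv 3\theta .
$$
The bundle on $J$ above is thus a direct summand of $\sV^{\otimes u}\otimes\sU^{\otimes l}\otimes H$, where
$$
u=2k-t\leq m+g-4\quad\text{and}\quad l\leq 3g.
$$
Since $m-2g+2>g(9g-6)$, we find
$$
\frac{g}{3}\left(\frac{u}{m-2g+2}+\frac{2l}{m}\right)\leq\frac{g}{3}\left(1+\frac{9g-6}{m-2g+2}\right)<\frac{g+1}{3}.
$$
By (\ref{slower}) and Lemma \ref{picard2}, $H^{k+1}(C_m,B_k)=0$. Together with (\ref{easy}), this proves (\ref{goal}), and Proposition \ref{criterion} $(1)$ yields $K_{p,1}(T)=0$.

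\subsection*{Nonvanishing}
We first finish the proof of Theorem \ref{main} $(2)$. If $p_3+1\leq p\leq r-1$, then $r-2p-1\leq c-2\leq g-1$. We also have $0<(d+g-1)(r-p)\leq 2r(r-1)$. Hence (\ref{euler}) is positive, and $K_{p-1,2}(T)\neq 0$.

\medskip

We turn to Theorem \ref{main} $(1)$. Let $1\leq p\leq\lfloor d/2\rfloor-2g-1$. Write $L=\omega_C\otimes A^2(E)$, where $E$ is an effective divisor of degree $0$ or $1$, with equation $\epsilon$. Then $\deg A=\lfloor d/2\rfloor-g+1$, so $h^0(C,A)\geq p+3$. Choose linearly independent sections $f_0,\ldots,f_{p+2}$ of $A$. The Wronskian map
$$
\W{2}H^0(C,A)\longrightarrow V,\qquad f\wedge\tilde f\longmapsto\epsilon\,(f\,\partial\tilde f-\tilde f\,\partial f),
$$
kills no nonzero decomposable vector. Let $\ell_{ij}\in V$ be the image of $f_i\wedge f_j$, and put $v_j:=\ell_{0j}$. Then $v_1,\ldots,v_{p+2}$ are linearly independent. Define
$$
\varphi:=\sum_{1\leq i<j\leq p+2}(-1)^{i+j}\,v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge\widehat{v_j}\wedge\cdots\wedge v_{p+2}\otimes\ell_{ij}\ \in\W{p}V\otimes V.
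$$
Its Koszul differential in $\W{p-1}V\otimes S^2V$ is
$$
\sum_{i<j<k}\pm\,v_{\widehat{ijk}}\otimes q_{ijk},\qquad q_{ijk}:=v_i\ell_{jk}-v_j\ell_{ik}+v_k\ell_{ij},
$$
where $v_{\widehat{ijk}}$ is the wedge product of the $v$'s with $v_i,v_j,v_k$ omitted.

Write $\mathbf f=(f_0,\ldots,f_{p+2})$ locally. The skew-symmetric matrix $(\ell_{ij})$ takes the value $\epsilon\,\mathbf f\wedge\mathbf f'$ at $x$, and the value $\mathbf f\wedge(\epsilon'\mathbf f'+\epsilon\mathbf f'')$ at $x'$. It therefore has rank at most $2$ along every tangent line. Hence its Pfaffians $q_{ijk}$ vanish on $T$, and $\varphi$ is a cycle for $T$.

If $\varphi$ were a boundary, then $q_{123}=0$ in $S^2V$. Reducing modulo $v_2,v_3$ would give $\ell_{23}\in\langle\ell_{02},\ell_{03}\rangle$. The Wronskian map would then kill a nonzero element of $\W{2}\langle f_0,f_2,f_3\rangle$. This is impossible, since every such element is decomposable. Thus $K_{p,1}(T)\neq 0$, and Theorem \ref{main} is proved. \qed

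\section{Complements and Questions}\label{seccomp}

In this section, we only assume that $g\geq 1$ and $d\geq 2g+3$.

\subsection*{Vanishing in Small Degree}
A degeneration to the rational normal curve gives a bound with no further condition on $d$. It has the same leading term as Theorem \ref{main} $(2)$, and is weaker by about $g/3$ steps.

\begin{Prop}\label{degeneration}
Let $T_0\subseteq\PP^r$ be the tangent developable surface of a rational normal curve of degree $r$. Then $\kappa_{p,1}(T)\leq\kappa_{p,1}(T_0)$ for all $p\geq 1$. In particular,
$$
K_{p,1}(T)=0\quad\text{for } p\geq\lfloor(d-g)/2\rfloor .
$$
\end{Prop}

\begin{proof}
At a general point of $C$, there is a basis of $V$ in which $x(z)$ has coordinates $x_k(z)=z^k+O(z^{k+1})$ for $0\leq k\leq r$. Replace them by $\varepsilon^{-k}x_k(\varepsilon z)$. Taking Taylor coefficients in $z$, the conditions (\ref{cycle}) become linear equations on $\varphi$ whose coefficients are polynomials in $\varepsilon$. For $\varepsilon\neq 0$, the solution space is isomorphic to the space of cycles for $T$. For $\varepsilon=0$, it is the space of cycles for $T_0$. The inequality follows by semicontinuity, and the last assertion follows from (\ref{rational}).
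\end{proof}

\subsection*{Failure of the Predicted Bound in Moderate Degree}
The condition $d\geq 4g+3$, which ensures $N_0$, is not sufficient for (\ref{prediction}).

\begin{Ex}
Let $g=4$ and $d=19$, so that $r=15$ and $\lfloor(d-3g)/2\rfloor=3$. Formula (\ref{euler}) gives $\kappa_{2,2}(T)-\kappa_{3,1}(T)=-26$. Thus $K_{3,1}(T)\neq 0$ for every such $C$ and $L$.
\end{Ex}

\begin{Prop}
Fix a real number $\lambda$ with $3<\lambda<3+2\sqrt2$. If $g$ is sufficiently large and $d=\lfloor\lambda g\rfloor$, then $K_{p,1}(T)\neq 0$ for $p=\lfloor(d-3g)/2\rfloor$.
\end{Prop}

\begin{proof}
As $g\to\infty$, we have $r\sim(\lambda-1)g$, $r-p\sim(\lambda+1)g/2$, and $r-2p-1\sim 2g$. The factor in parentheses in (\ref{euler}), divided by $g$, therefore tends to
$$
2-\left(\frac{\lambda+1}{\lambda-1}\right)^2<0.\qedhere
$$
\end{proof}

\subsection*{Questions}
By Theorem \ref{main}, any constant $b$ as in the following question must lie between $\lceil 5g/3\rceil$ and $4g$.

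\begin{Q}
Is there an integer $b$, depending only on $g$, such that for $d\gg 0$ one has $K_{p,1}(T)\neq 0$ exactly when $1\leq p<\lfloor(d-b)/2\rfloor$?
\end{Q}

For $g=1$ and $d=9$, formula (\ref{euler}) gives $\kappa_{1,2}(T)\geq 3$. So the bound $d\geq 10$ for property $N_1$ in Theorem \ref{main} $(3)$ is sharp for elliptic curves. We do not know how close the theorem is to being optimal in higher genus.

\begin{Q}
Suppose that $g\geq 2$. Does $T$ satisfy property $N_p$ as soon as $d-2p$ exceeds a constant depending only on $g$?
\end{Q}

\end{document}
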